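\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{On the number of soluble systems of simultaneous Pell equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{primary 11D09; secondary 11D45, 11J68, 11J86}
\keywords{Simultaneous Pell equations, gap principle, Pad\'e approximation, spherical codes}

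\begin{abstract}
We count the sets of $r$ positive integers $a_1,\dots,a_r\le X$ for which the Pell equations $x_i^2-a_iz^2=1$ have a common solution $z\ge1$. No restriction is placed on the size of $z$. For every $r\ge3$ we show that their number is asymptotic to $C_rX^{r/2}$, where $C_r$ is an explicit Euler product. For $r=2$ we show that it lies between constant multiples of $X$ and $X^{5/4}$. The results are unconditional.
\end{abstract}
\maketitle

\section{Introduction}

A single Pell equation $x^2-az^2=1$, where the positive integer $a$ is not a square, has infinitely many solutions. A system
\begin{equation}\label{eq:system}
x_1^2-a_1z^2=1,\quad\dots,\quad x_r^2-a_rz^2=1
\end{equation}
with $r\ge2$ distinct positive coefficients has only finitely many. Pairs of equations of this kind govern the extension of Diophantine triples, from the work of Baker and Davenport \cite{BD} to the recent proof of the regularity conjecture \cite{DKS}.

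The number of solutions of one system is well understood. For $r=2$, Masser and Rickert \cite{MR} showed that there are at most $16$ solutions in positive integers, and Bennett \cite{Be} lowered this to $3$. After work of Yuan \cite{Yu}, the optimal bound $2$ was obtained by Bennett, Cipu, Mignotte and Okazaki \cite{BCMO}.

Much less is known about how many systems have a solution at all. Anglin \cite{An} treated the pairs of coefficients up to $200$, and Ono \cite{On} gave infinite families without solutions. The corresponding question for the negative Pell equation was answered by Koymans and Pagano \cite{KP}. For binomial Thue equations, Dietmann and Marmon \cite{DM} studied it under the $abc$ conjecture, which they used to control large solutions.

Let $N_r(X)$ be the number of $r$-element sets $\{a_1,\dots,a_r\}$ of positive integers at most $X$ for which \eqref{eq:system} is soluble in positive integers. The value $z=1$ shows that $N_r(X)\gg X^{r/2}$. The difficulty lies in the upper bound. Congruences exclude no system, since there are $p$-adic solutions with $z\neq0$ for every prime $p$. Baker's method bounds $\log z$ only by a power of $X$. We know of no earlier proof even of $N_2(X)=o(X^2)$.

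We solve this counting problem for three or more equations. Put
\[
C_r=\frac1{r!}\left(3+\frac1{2^r-1}\right)\prod_{p>2}\left(1+\frac{2^r}{p^r-1}\right).
\]

The constant $C_r$ comes from the solutions with $z\le\sqrt X$, which we count as Hooley \cite{Ho} did for one equation. Larger solutions require two estimates. The first is a gap principle comparing solutions of \emph{different} systems. It shows that only $O(X^{1+\eps})$ pairs $(a,z)$ take part in a solution. The second bounds the number of coefficients sharing one large $z$. Each coefficient gives a sign $x_i\equiv\pm1\pmod p$ at the primes $p$ dividing $z$. Pad\'e approximation forces products of these signs to be nearly orthogonal, and a bound for spherical codes then limits their number. The remaining extremal case is treated with the large sieve. We arrive at the following result.

\begin{maintheorem}
There is an absolute constant $\delta>0$ such that, for every $r\ge3$,
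\[
N_r(X)=C_rX^{r/2}+O_r\bigl(X^{(r-1)/2}+X^{(r+3)/4-\delta}\bigr).
\]
In particular $N_r(X)\sim C_rX^{r/2}$. For two equations,
\[
(C_2+o(1))X\le N_2(X)\ll X^{5/4-\delta}.
\]
\end{maintheorem}

Thus almost all pairs of Pell equations have no common solution, but for $r=2$ we do not obtain an asymptotic formula.

\section{The system and the size of its solutions}\label{sec:system}

Throughout, $X$ is sufficiently large and $\eps>0$ is arbitrary. Implied constants may depend on $\eps$, on $r$ and on parameters declared to be fixed. For nonzero integers we write $m\sim m'$ if $mm'$ is a square, and we then say that $m$ and $m'$ are in the same \emph{square class}. For an integer $z\ge1$ put
\[
\A(z)=\{a\in\Z: 1\le a\le X,\ az^2+1\text{ is a square}\},\qquad t(z)=|\A(z)|.
\]
So $N_r(X)$ counts the $r$-element sets contained in some $\A(z)$. No element of $\A(z)$ is a square.

Let $\rho(z)$ be the number of square roots of $1$ modulo $z^2$. This function is multiplicative, with $\rho(p^e)=2$ for odd $p$, $\rho(2)=2$, and $\rho(2^e)=4$ for $e\ge2$. Hence $\rho(z)\ll z^\eps$ and
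\begin{equation}\label{eq:Cr}
C_r=\frac1{r!}\sum_{z\ge1}\frac{\rho(z)^r}{z^r}\qquad(r\ge2).
\end{equation}
The elements of $\A(z)$ correspond to the integers $1<x\le\sqrt{Xz^2+1}$ with $x^2\equiv1\pmod{z^2}$. Therefore
\begin{equation}\label{eq:t}
t(z)=\frac{\rho(z)\sqrt X}{z}+O(\rho(z)).
\end{equation}

For $a\in\A(z)$ we write $x_a=\sqrt{az^2+1}$ and $\alpha(a,z)=x_a+z\sqrt a$. The latter is a unit of norm $1$ in $\Z[\sqrt a]$, and
\begin{equation}\label{eq:alpha}
\frac{\alpha(a,z)}{\sqrt a}=z+\sqrt{z^2+1/a}=2z\bigl(1+O(z^{-2})\bigr).
\end{equation}

We use the following form of Baker's theorem \cite{BW}. Let $\gamma_1,\gamma_2,\gamma_3$ be positive real algebraic numbers of bounded degree, whose logarithmic heights are at most $H_1,H_2,H_3\ge1$. Let $m_1,m_2,m_3$ be integers with $|m_i|\le M$, where $M\ge2$. If $\Lambda=\sum m_i\log\gamma_i\ne0$, then $\log|\Lambda|\ge-O(H_1H_2H_3\log M)$.

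\begin{lemma}\label{lem:size}
Let $z>\sqrt X$. The elements of $\A(z)$ lie in distinct square classes. If $t(z)\ge2$, then $\log z\le X^2$.
\end{lemma}

\begin{proof}
Let $a<b$ be in $\A(z)$. If $a=Df^2$ and $b=Dg^2$ with $f,g>0$, then $(gx_a)^2-(fx_b)^2=g^2-f^2$. This gives $gx_a<g^2$ and $z<x_a<g\le\sqrt X$, a contradiction.

Let $\gamma_a,\gamma_b$ be the fundamental solutions of the two Pell equations. Their logarithms are $O(\sqrt X\log X)$, see \cite{Hua}. Write $\alpha(a,z)=\gamma_a^m$ and $\alpha(b,z)=\gamma_b^{m'}$, so that $m,m'\ll\log z$. By \eqref{eq:alpha}, the form
\[
2m\log\gamma_a-2m'\log\gamma_b+\log(b/a)
\]
is nonzero and $O(z^{-2})$. Baker's theorem yields $\log z\ll X(\log X)^3\log\log z$, and the claim follows.
\end{proof}

\section{Gap principle for solutions of different systems}\label{sec:gap}

Positive units different from $1$, taken from distinct real quadratic fields, are multiplicatively independent. Indeed, the logarithms of the absolute values of their conjugates are nonzero multiples of distinct characters of the Galois group of the compositum. We combine this fact with Liouville's inequality and a count of paths of the kind used in the Moore bound for graphs.

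\begin{proposition}[Gap principle]\label{prop:gap}
We have
\[
\sum_{\substack{z>\sqrt X\\ t(z)\ge2}}t(z)\ll X^{1+\eps}.
\]
\end{proposition}

\begin{proof}
Fix an integer $L\ge2$ and put $\theta=1/(2^{2L+3}L)$. Each $a$ belongs to $\A(z)$ for $O(\log X)$ values $z\le X^{1/\theta}$, so these values contribute $O(X\log X)$. By Lemma \ref{lem:size}, the other values in the sum lie in $O(\log X)$ intervals $(Z,Z^{1+\theta}]$ with $Z\ge X^{1/\theta}$. Since $L$ is arbitrary, it suffices to show that one such interval contributes $O(X^{1+1/L})$.

We form a graph, possibly with multiple edges, on the positive integers up to $X$. For every $z$ in the interval, choose $\lfloor t(z)/2\rfloor$ disjoint pairs in $\A(z)$ and join each pair by an edge labelled $z$. Edges at the same vertex have different labels. The contribution of the interval is at most three times the number of edges.

To a walk with vertices $a_0,\dots,a_l$ and labels $z_1,\dots,z_l$ attach the unit
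\begin{equation}\label{eq:eta}
\eta=\prod_{i=1}^l\frac{\alpha(a_i,z_i)}{\alpha(a_{i-1},z_i)}
=\frac{\alpha(a_l,z_l)}{\alpha(a_0,z_1)}\prod_{i=1}^{l-1}\frac{\alpha(a_i,z_i)}{\alpha(a_i,z_{i+1})}.
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
l\le2L\ \text{ and }\ a_l\sim a_0\quad\Longrightarrow\quad a_l=a_0\ \text{ and }\ \eta=1.
\end{equation}

Under these hypotheses the right side of \eqref{eq:eta} is a product of $l$ quadratic units of norm $1$. Each lies between $Z^{-2\theta}$ and $Z^{2\theta}$, because $2Z\le\alpha(a,z)\le3Z^{1+\theta}\sqrt X$ and $X\le Z^\theta$. So $\xi=a_0\eta-\sqrt{a_0a_l}$ is an algebraic integer of degree at most $2^{2L}$, and its conjugates have absolute value at most $2Z^{(4L+1)\theta}\le Z^{8L\theta}$. On the other hand, \eqref{eq:alpha} gives $\eta=\sqrt{a_l/a_0}\,(1+O(Z^{-2}))$, and so $|\xi|\ll XZ^{-2}$. The norm of $\xi$ is therefore $O(X/Z)$, which forces $\xi=0$. Then $\eta$ is a positive rational unit, so $\eta=1$ and $a_l=a_0$. This proves \eqref{eq:claim}.

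Next, different edges at a vertex $a$ lead to different square classes. Otherwise let edges with labels $z\ne z'$ lead to $b\sim b'$. By \eqref{eq:claim}, $b=b'$ and $\alpha(a,z)/\alpha(a,z')=\alpha(b,z)/\alpha(b,z')$. This contradicts multiplicative independence, since $a\not\sim b$ by Lemma \ref{lem:size}.

Suppose that the graph has at least $\Delta X$ edges, where $\Delta>L$. It then has a nonempty subgraph of minimum degree at least $\Delta$. From a fixed vertex $a_0$ of this subgraph there start at least $(\Delta-L)^L$ paths of length $L$ whose vertices lie in distinct square classes. Two such paths with the same endpoint have the same $\eta$, by \eqref{eq:claim} applied to the closed walk that they form.

For each such path, \eqref{eq:eta} writes $\eta$ as the product of the $L+1$ units
\[
\alpha(a_0,z_1)^{-1},\quad\frac{\alpha(a_1,z_1)}{\alpha(a_1,z_2)},\quad\dots,\quad\frac{\alpha(a_{L-1},z_{L-1})}{\alpha(a_{L-1},z_L)},\quad\alpha(a_L,z_L).
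\]
They differ from $1$ and come from distinct fields, so $\eta$ determines them up to order. The ordered list determines $z_1,a_1,z_2,a_2,\dots$ in turn. Hence $(\Delta-L)^L\le(L+1)!\,X$, and $\Delta\ll X^{1/L}$.
\end{proof}

\section{Correlations of signs (via Pad\'e approximation)}\label{sec:pade}

In this section and the next we consider one integer $z\ge X$. Put $q=z/\gcd(z,4)$, and let $n$ be the number of distinct prime factors of $q$. On these primes we use the probability measure
\[
\mu(p)=\frac{v_p(q)\log p}{\log q},
\]
and we write $\langle f\rangle=\sum_{p\mid q}\mu(p)f(p)$.

The binomial series $(1+4T)^{\pm1/2}$ have integer coefficients. For $p\mid q$, including $p=2$, the number $T_0=z^2/4$ satisfies $v_p(T_0)\ge2v_p(q)$. So for $a\in\A(z)$ there is a unique sign $s_a(p)=\pm1$ such that
\begin{equation}\label{eq:sign}
x_a=s_a(p)\,(1+4aT_0)^{1/2}\quad\text{in }\Z_p,
\end{equation}
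where the square root is the sum of the series. In particular, $x_a\equiv s_a(p)\pmod{p^{2v_p(q)}}$. For $I\subseteq\A(z)$ put $s_I=\prod_{a\in I}s_a$ and $x_I=\prod_{a\in I}x_a$.

\begin{lemma}\label{lem:pair}
For distinct $a,b\in\A(z)$, both $|\langle s_a\rangle|$ and $|\langle s_as_b\rangle|$ are at most $\log X/\log q$.
\end{lemma}

\begin{proof}
The integer $x_a\mp x_b$ is nonzero and has absolute value at most $qX$. It is divisible by $p^{2v_p(q)}$ whenever $s_a(p)s_b(p)=\pm1$. Hence $(1\pm\langle s_as_b\rangle)\log q\le\log(qX)$. For $\langle s_a\rangle$, use $x_a\mp1$.
\end{proof}

The next lemma is an instance of the quantitative form of Weil's decomposition theorem due to Sprind\v zuk and Bombieri, see \cite{Bo}. We give a direct proof because the value of the constant matters.

\begin{lemma}\label{lem:pade}
Fix $h\ge1$ and $c>0$, and suppose that $n\ge X^c$. If $I,J$ are distinct $h$-element subsets of $\A(z)$, then
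\[
\langle s_Is_J\rangle\le(1+o(1))\sqrt{\frac{h\log X}{\log q}},
\]
uniformly in $z$, $I$ and $J$ as $X\to\infty$.
\end{lemma}

\begin{proof}
After removing common elements, $I$ and $J$ are disjoint and $1\le|I|=|J|\le h$. Put
\[
F(T)=\prod_{a\in I}(1+4aT)^{1/2}\prod_{a\in J}(1+4aT)^{-1/2}=\sum_{i\ge0}f_iT^i\in\Z[[T]].
\]
Cauchy's estimate on the circle $|T|=1/(8X)$ gives $|f_i|\le2^h(8X)^i$.

The function $F$ is not rational, so its continued fraction over $\Q[1/T]$ is infinite. Let $0=d_0<d_1<\cdots$ be the degrees in $1/T$ of the denominators of its convergents. Multiplying the numerator and denominator of the $j$th convergent by $T^{d_j}$, we get $P_j,Q_j\in\Q[T]$ of degree at most $d_j$ with
\begin{equation}\label{eq:cf}
\ord_T(Q_jF-P_j)=d_j+d_{j+1},\qquad P_jQ_{j+1}-P_{j+1}Q_j\in\Q^\times\, T^{d_j+d_{j+1}}.
\end{equation}
The polynomial $Q_j^2\prod_{a\in I}(1+4aT)-P_j^2\prod_{a\in J}(1+4aT)$ is nonzero, has degree at most $2d_j+h$, and is divisible by $T^{d_j+d_{j+1}}$. Thus $d_{j+1}\le d_j+h$.

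By \eqref{eq:cf}, the number $Q_j(T_0)x_I-P_j(T_0)x_J$ cannot vanish for two consecutive indices. We can therefore choose $j$ so that it is nonzero and $d=d_j$ satisfies
\[
d=\sqrt{\frac{h\log q}{\log X}}+O(h).
\]
Note that $d\to\infty$, because $q\ge2^n$. Write $P=P_j$ and $Q=Q_j$.

The vanishing of the coefficients of $T^{d+1},\dots,T^{2d}$ in $QF$ is a system of $d$ linear equations for the $d+1$ coefficients of $Q$. Its solution is unique up to a scalar. Indeed, if $Q'$ is a solution and $P'$ is the truncation of $Q'F$ at degree $d$, then $Q'P-P'Q$ has degree at most $2d$ and order greater than $2d$, so it is zero. Since the convergent is in lowest terms, $T^{-d}Q'$ is a multiple in $\Q[1/T]$ of $T^{-d}Q$, which has degree $d$.

By Cramer's rule we may therefore scale $P$ and $Q$ so that the coefficients of $Q$ are, up to sign, the maximal minors of $(f_{i-l})_{d<i\le2d,\ 0\le l\le d}$. In each term of such a minor the indices of the $f$'s add up to at most $d^2+d$, so the minor is at most $d!\,2^{hd}(8X)^{d^2+d}$ in absolute value. Hence $P,Q\in\Z[T]$, with coefficients bounded by $X^{(1+o(1))d^2}$. The nonzero integer
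\[
\Theta=4^d\bigl(Q(T_0)x_I-P(T_0)x_J\bigr)
\]
then satisfies
\[
\log|\Theta|\le(2d+h)\log q+(1+o(1))d^2\log X.
\]

If $s_I(p)=s_J(p)$, then $x_I=x_JF(T_0)$ in $\Z_p$ by \eqref{eq:sign}. As $QF-P\in T^{2d+1}\Z[[T]]$, we get $v_p(\Theta)\ge2(2d+1)v_p(q)$. These primes have total measure $(1+\langle s_Is_J\rangle)/2$, so
\[
\log|\Theta|\ge(2d+1)(1+\langle s_Is_J\rangle)\log q.
\]
Comparing the two bounds gives $(2d+1)\langle s_Is_J\rangle\le(2+o(1))h$, which proves the lemma.
\end{proof}

\section{An upper bound on the number of equations with a common solution}\label{sec:clique}

The functions $s_I$ are unit vectors in an $n$-dimensional Euclidean space. To bound their number we use the following theorem. Let $\lambda_{n,k}$ be the largest zero of the orthogonal polynomial of degree $k$ for the weight $(1-x^2)^{(n-3)/2}$ on $[-1,1]$.

\begin{theorem}[Kabatiansky--Levenshtein \cite{KL}; see also \cite{CZ}]\label{thm:KL}
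Let $n\ge3$ and $k\ge1$. A set of unit vectors in $\R^n$ whose pairwise inner products are at most $\lambda_{n,k}$ has at most
\[
\frac4{1-\lambda_{n,k+1}}\binom{n+k-2}{k}
\]
elements.
\end{theorem}

Bounds for codes are used in a similar way in the study of small-bias sample spaces, see \cite{AGHP}. We need the following consequence.

\begin{lemma}\label{lem:code}
For every $\nu>0$ there are $\beta_0(\nu)\in(0,1/2]$ and $\kappa(\nu)\ge1$ with the following property. If $n\ge1$ and $0<\beta\le\beta_0(\nu)$, then a set of unit vectors in $\R^n$ with pairwise inner products at most $\beta$ has at most
\[
(2n)^{(1+\nu)\beta^2n/4+\kappa(\nu)}
\]
elements.
\end{lemma}

\begin{proof}
A volume argument bounds the size of the set by $3^n$, so we may assume that $n$ is large in terms of $\nu$. Choose an integer $l\ge2$ and $0<\gamma\le1/16$ with $(1-1/l)^2(1-5\gamma)(1+\nu)\ge1$. Put $k=\lceil(1+\nu)\beta^2n/4\rceil+l$. If $\beta_0(\nu)$ is small enough, then $k\le\gamma n$.

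By the three-term recurrence, $\lambda_{n,k}$ is the largest eigenvalue of the symmetric tridiagonal matrix with zero diagonal and positive off-diagonal entries $b_1,\dots,b_{k-1}$, where
\[
b_j^2=\frac{j(j+n-3)}{(2j+n-2)(2j+n-4)}.
\]
For $1\le j\le k$ we have $(1-5\gamma)j/n\le b_j^2\le j/n$. Hence $\lambda_{n,k+1}\le2\sqrt\gamma\le1/2$. The test vector equal to $1$ in the last $l$ coordinates and $0$ elsewhere gives
\[
\lambda_{n,k}\ge2\left(1-\frac1l\right)\sqrt{(1-5\gamma)\frac{k-l}{n}}\ge\beta.
\]
By Theorem \ref{thm:KL} the set has at most $8(2n)^k$ elements.
\end{proof}

Since $n\log n\le(1+o(1))\log q$, Lemmas \ref{lem:pade} and \ref{lem:code} lead to the bound $t(z)\ll X^{1/4+\eps}$. This just fails to give the asymptotic formula for $r=3$. The exponent $1/4$ is approached only when the prime factors of $q$ are almost as small as possible, and we treat that case separately. Put $\sigma=10^{-4}$.

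\begin{lemma}\label{lem:sieve}
Fix $c>0$. If $n\ge X^c$ and $n\log n\ge(1-\sigma^2)\log q$, then $t(z)\ll X^{1/5}$.
\end{lemma}

\begin{proof}
We may assume that $t(z)\ge2$, so that $n\le2X^2$ by Lemma \ref{lem:size}. Put $\tau=10^{-3}$ and $Y=n^{1+\sigma}\le X^3$. Let $\PP$ be the set of odd primes $p\mid q$ with $p^{v_p(q)}\le Y$.

We first show that
\begin{equation}\label{eq:P}
\mu(\PP)\ge1-\tau,\qquad \mu(p)\le 2/n\quad(p\in\PP).
\end{equation}
Let $w_p=v_p(q)\log p/\log n$, and let $y_+=\max(y,0)$. The numbers $p^{v_p(q)}$ are distinct, so
\[
\sum_{p\mid q}(1-w_p)_+\le\sum_{m\le n}\left(1-\frac{\log m}{\log n}\right)\le\frac n{\log n}.
\]
In particular $\sum w_p\ge(1-o(1))n$, which gives $\mu(p)\le2/n$ whenever $w_p\le1+\sigma$. By hypothesis $\sum w_p\le(1+2\sigma^2)n$, and hence $\sum(w_p-1)_+\le3\sigma^2n$. If $w_p>1+\sigma$, then $w_p\le2(w_p-1)/\sigma$. So these $w_p$ add up to at most $6\sigma n$, and \eqref{eq:P} follows.

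For a nonzero integer $D$ put
\[
B(D)=\sum_{p\in\PP}\mu(p)\leg Dp.
\]
Let $E$ be the set of squarefree $D$ with $|D|\le X^4$ and $|B(D)|\ge\tau$. Note that $1\in E$. Replacing an integer $0<|D|\le X^4$ by its squarefree part changes $B(D)$ by $O(n^{-1}\log X)$. So if $|B(D)|\ge1/5$, the square class of $D$ meets $E$.

To bound $|E|$ we raise $B(D)$ to a power, a standard device in applications of the large sieve. Let $l$ be the least integer with $Y^l\ge X^9$. Then $Y^l\le X^{12}$ and $l\le12/c$. We have $B(D)^l=\sum_{m\le Y^l}g_m\leg Dm$, where the $g_m\ge0$ are supported on odd integers, $\sum g_m\le1$, and $g_m\le l!\,(2/n)^l$. On odd integers, the symbols $\leg D\cdot$ with $D\in E$ agree with distinct primitive characters of conductor at most $4X^4$. The large sieve \cite[Theorem 7.13]{IK} states that
\[
\sum_{\chi}\Bigl|\sum_{m\le M}g_m\chi(m)\Bigr|^2\le(M+R^2)\sum_{m\le M}|g_m|^2,
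\]
where $\chi$ runs over the primitive characters of conductor at most $R$. It follows that
\begin{equation}\label{eq:E}
|E|\ll(Y/n)^l\le X^{12\sigma}.
\end{equation}

We now relate the signs $s_a$ to quadratic characters. For $a\in\A(z)$ let $u_a^\pm$ be the squarefree part of $2(1\pm x_a)$. Since $(1+x_a)(1-x_a)=-az^2$, both $u_a^\pm$ divide $2a$, and $u_a^+u_a^-\sim-a$. For $p\in\PP$,
\begin{equation}\label{eq:local}
s_a(p)=\pm1\quad\Longrightarrow\quad\leg{u_a^\pm}p=1,
\end{equation}
because then $2(1\pm x_a)\equiv4\pmod p$. So one of the two symbols equals $1$ at every $p\in\PP$, and therefore
\[
B(u_a^+)+B(u_a^-)-B(u_a^+u_a^-)=\mu(\PP).
\]
Thus the square class of one of $u_a^+$, $u_a^-$, $-a$ meets $E$.

Discard those $a$ for which $-a\sim DD'$ with $D,D'\in E$. By Lemma \ref{lem:size} there are at most $|E|^2$ of them. For each remaining $a$, exactly one of $u_a^+,u_a^-$ lies outside $E$. Call it $u_a$, and let $e_a=\pm1$ be its superscript. By \eqref{eq:local} we have $\leg{u_a}p\ge e_as_a(p)$ on $\PP$. Lemma \ref{lem:pair} and \eqref{eq:P} now give
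\begin{equation}\label{eq:close}
\sum_{p\in\PP}\mu(p)\left|e_a\leg{u_a}p-s_a(p)\right|=B(u_a)-e_a\sum_{p\in\PP}\mu(p)s_a(p)\le3\tau.
\end{equation}

Take two remaining elements $a\ne b$, and let $v^\pm$ be the squarefree part of $2(x_a\pm x_b)$. We have $(x_a+x_b)(x_a-x_b)=(a-b)z^2$, and no odd prime factor of $z$ divides both factors on the left. So $v^\pm$ divide $2(a-b)$, and $v^+v^-\sim a-b$. If $p\in\PP$, $s_a(p)=1$ and $s_b(p)=\pm1$, then $\leg{v^\pm}p=1$. Hence, by Lemma \ref{lem:pair} and \eqref{eq:P},
\[
\sum_{p\in\PP}\mu(p)(1+s_a(p))(1\pm s_b(p))\leg{v^\pm}p\ge1-7\tau.
\]
Replacing $s_a$ and $s_b$ by means of \eqref{eq:close}, we obtain
\[
|B(v^\pm)|+|B(v^\pm u_a)|+|B(v^\pm u_b)|+|B(v^\pm u_au_b)|\ge1-19\tau.
\]
For each choice of sign, one of the four arguments therefore has a square class meeting $E$. We multiply these two relations, and recall that the classes of $-au_a$ and $-bu_b$ meet $E$. This gives
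\begin{equation}\label{eq:classes}
(a-b)a^ib^j\sim\pm D_1D_2D_3D_4
\end{equation}
for some $i,j\in\{0,1\}$ and $D_1,\dots,D_4\in E$.

Fix two remaining elements $a_1\ne a_2$; if there are no two, we are done. For any other remaining $b$, relation \eqref{eq:classes} shows that one of
\[
b(b-a_1),\qquad b(b-a_2),\qquad(b-a_1)(b-a_2)
\]
lies in a fixed set of $O(|E|^8)$ square classes. For distinct integers $0\le a',a''\le X$ and squarefree $D$, the equation $(b-a')(b-a'')=Dy^2$ can be written as
\[
(2b-a'-a'')^2-D(2y)^2=(a'-a'')^2.
\]
It has $O(X^\eps)$ solutions with $1\le b\le X$, uniformly in $D$. For $D=1$ this is the divisor bound. Otherwise $\Q(\sqrt D)$ has $O(X^\eps)$ ideals of norm $(a'-a'')^2$, and each has $O(\log X)$ generators with both conjugates $O(X)$. By \eqref{eq:E} we conclude that $t(z)\ll X^{96\sigma+\eps}$, which is more than we need.
\end{proof}

\begin{proposition}\label{prop:clique}
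Let $\delta_0=\sigma^2/16$. Then $t(z)\ll X^{1/4-\delta_0}$ for every $z>\sqrt X$.
\end{proposition}

\begin{proof}
Let $A$ be a large absolute constant. If $z\le X^A$, then $t(z)\ll X^\eps$ by \eqref{eq:t}. So assume that $z>X^A$ and $t(z)\ge2$. Then $n\le2X^2$ by Lemma \ref{lem:size}. Also $n\log(2n)\ll\log q$, because $q\ge(n+1)!$. Put $c=1/(10\kappa(1))$.

Suppose first that $n<X^c$. Apply Lemma \ref{lem:code} to the vectors $s_a$, with $\nu=1$ and with $\beta=\log X/\log q$ from Lemma \ref{lem:pair}. If $A$ is large enough, we get
\[
\log t(z)\le O\left(\frac{(\log X)^2}{\log q}\right)+\kappa(1)\log(2X^c)\le\frac15\log X.
\]

Now let $n\ge X^c$. By Lemma \ref{lem:sieve} we may assume that $n\log n<(1-\sigma^2)\log q$. Put $\nu=\sigma^2/2$ and fix an integer $h\ge100\kappa(\nu)/\sigma^2$. We may assume that $t(z)\ge h$. Apply Lemma \ref{lem:code} to the vectors $s_I$ with $|I|=h$, taking $\beta$ from Lemma \ref{lem:pade}. This gives
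\begin{align*}
\log\binom{t(z)}h&\le\left((1+\nu+o(1))\frac{hn\log X}{4\log q}+\kappa(\nu)\right)\log(2n)\\
&\le h\left(\frac14-\frac{\sigma^2}8+\frac{3\kappa(\nu)}h+o(1)\right)\log X.
\end{align*}
Since $\binom th\ge(t/h)^h$, the proposition follows.
\end{proof}

\section{The number of soluble systems}\label{sec:main}

We can now prove the result announced in the introduction.

\begin{theorem}\label{thm:main}
There is an absolute constant $\delta>0$ such that, for every $r\ge3$,
\[
N_r(X)=C_rX^{r/2}+O_r\bigl(X^{(r-1)/2}+X^{(r+3)/4-\delta}\bigr).
\]
In particular $N_r(X)\sim C_rX^{r/2}$. For two equations,
\[
(C_2+o(1))X\le N_2(X)\ll X^{5/4-\delta}.
\]
\end{theorem}

\begin{proof}
Put $\delta=\delta_0/2$. For every $r\ge2$, Propositions \ref{prop:gap} and \ref{prop:clique} show that the number of systems having a solution $z>\sqrt X$ is at most
\begin{equation}\label{eq:large}
\sum_{z>\sqrt X}\binom{t(z)}r\ll X^{1+\eps}X^{(r-1)(1/4-\delta_0)}\ll X^{(r+3)/4-\delta}.
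\end{equation}

For $z\le\sqrt X$, formula \eqref{eq:t} gives
\begin{equation}\label{eq:small}
\binom{t(z)}r=\frac{\rho(z)^rX^{r/2}}{r!\,z^r}+O\left(\frac{\rho(z)^rX^{(r-1)/2}}{z^{r-1}}\right).
\end{equation}
We must allow for systems counted at two values $z<z'\le\sqrt X$. If $az^2+1=x^2$ and $a(z')^2+1=(x')^2$, then $(z'x)^2-(zx')^2=(z')^2-z^2$. By the divisor bound,
\begin{equation}\label{eq:overlap}
|\A(z)\cap\A(z')|\ll X^\eps.
\end{equation}
So the number of systems having a solution $z\le\sqrt X$ is
\[
\sum_{z\le\sqrt X}\binom{t(z)}r+O(X^{1+\eps}).
\]
For $r\ge3$ the sum equals $C_rX^{r/2}+O(X^{(r-1)/2})$, by \eqref{eq:small} and \eqref{eq:Cr}. Together with \eqref{eq:large}, this proves the asymptotic formula.

For $r=2$ the sum is $O(X)$, and \eqref{eq:large} gives the upper bound. For the lower bound we use only $z\le X^{1/3}$. By \eqref{eq:small} and \eqref{eq:overlap}, these values account for $C_2X+O(X^{2/3+\eps})$ systems.
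\end{proof}

We expect that $N_2(X)\sim C_2X$, but our argument does not prove this. If the exponent in Proposition \ref{prop:clique} could be replaced by $\eps$, the same proof would give $N_2(X)=X^{1+o(1)}$. The asymptotic formula would also require a bound $o(X)$ in Proposition \ref{prop:gap}. Our gap principle cannot provide it, because it says nothing about a graph consisting of disjoint edges.

\end{document}
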